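\documentclass[aps,prd,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath}

\begin{document}

\title{Radiative corrections to the interference of the Bethe-Heitler and deep virtual Compton amplitudes beyond the leading logarithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The lowest order leptonic radiative correction to the interference of the Bethe-Heitler and deep virtual Compton amplitudes has the form $A\log(Q^2/m^2)+B$. With hard photon emission included, only $A$ has been known. We calculate $B$ for an arbitrary Compton tensor, a longitudinally polarized beam and any target polarization. No soft photon, peaking or twist approximation is made. For the helicity conserving twist-two amplitudes the photon angles are then integrated analytically, and the correction is given by elementary functions of the missing mass and the photon energy. The new terms mix the real and imaginary parts of the Compton form factors, and they bring in a combination of these form factors that is absent from the leading-twist Born cross section.
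\end{abstract}

\maketitle

\section{Introduction}

Much of the experimental information on generalized parton distributions comes from the reaction $ep\to ep\gamma$. There the amplitude of deep virtual Compton scattering (DVCS) interferes with the Bethe-Heitler (BH) amplitude. The interference is linear in the Compton form factors, and it drives the beam spin and beam charge asymmetries \cite{BMK}. Its extraction from data requires the QED radiative correction (RC). Up to powers of the electron mass $m$, the lowest order RC is
\begin{equation}
\sigma_{RC}=AL+B,\qquad L=\log(Q^2/m^2),
\end{equation}
with $A$ and $B$ independent of $m$.

Vanderhaeghen \emph{et al.} \cite{Vdh} calculated the loops, partly numerically, and the soft photon emission. They treated the radiative tail in an approximation based on angular peaking. Hard photons were included with leading log accuracy in \cite{BKT,AI12}. For the pure BH cross section both $A$ and $B$ were found in \cite{AISh}, and the loop induced BH spin asymmetry in \cite{AKM}. For the interference, Akushevich and Ilyichev \cite{AI} obtained $A$ in the approximation of Belitsky, M\"uller and Kirchner (BMK). They identified the restriction to the leading logarithm as their main uncertainty. Recent generators and impact studies still use collinear radiation \cite{EpIC}, and the related lepton pair production has been treated with soft photons \cite{HKV}. To our knowledge, the term $B$ of the interference, with hard photons, has not been calculated.

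In this paper we calculate it. The first result, Eq.~(\ref{main}), holds for any Compton tensor and keeps the full dependence on $t$ and on the proton mass. The second, Eq.~(\ref{LT}) with the kernels (\ref{K}) and (\ref{Kbar}), is its analytic evaluation at leading twist, including wide angle hard photons.

Several ingredients are taken from the literature: the multiphoton helicity amplitudes \cite{KS}, the collinear limits with mass terms \cite{BFK,Ditt}, the massless one-loop amplitude \cite{GG,BDK}, and its relation to the massive one \cite{CDT}. The two-photon mass was used as the integration variable in \cite{AISh}. At leading twist we view the reaction as a hard scattering of the lepton on the momentum lost by the proton, as in \cite{QY}.

Section \ref{Born} introduces the lowest order interference and the helicity amplitudes. In Section \ref{RC} we treat the two-photon matrix element and phase space, add the loops, and obtain the general formula. Section \ref{Closed} contains the analytic integration at leading twist. Section \ref{Num} shows the size of the new terms, and Section \ref{Sum} summarizes the results and their limits.

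\section{The lowest order cross section of the interference}
\label{Born}

We consider
\begin{equation}
e(k_1,h)+p(p)\longrightarrow e(k_2)+p(p')+\gamma(k),
\end{equation}
where $h=\pm1$ is the sign of the beam helicity. Let $q=k_1-k_2$ and $\Delta=p-p'$. The variables are $S=2k_1p$, $Q^2=-q^2$, $x=Q^2/2pq$, $t=\Delta^2$, and the azimuth $\phi$ of ${\bf p}'$ around ${\bf q}$. As in \cite{AI}, they are always reconstructed from the final lepton and proton. We also use
\begin{equation}
y=1-\bar y=\frac{Q^2}{xS},\quad S_x=\frac{Q^2}{x},\quad \lambda_Y=S_x^2+4M^2Q^2,\quad w_0=2k_1k,\quad u_0=2k_2k,
\end{equation}
where $M$ is the proton mass. We assume that $m^2\ll Q^2,-t,w_0,u_0$ and that $t$ lies strictly inside its kinematical limits.

Let ${\cal L}(E_1,\dots,E_n)$ be the tree level lepton line with vertices $\hat E_1,\dots,\hat E_n$ and propagators $(\hat P+m)/(P^2-m^2)$, summed over all orderings. The two amplitudes are
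\begin{equation}
{\cal M}_{BH}={\cal L}(J,\epsilon),\qquad {\cal M}_C={\cal L}(T).
\end{equation}
Here $\epsilon$ is the polarization vector of the outgoing photon, and $J$ is the proton current divided by $t$. The vector $T$ is the Compton tensor contracted with $\epsilon$ and divided by $(k-\Delta)^2$. Charges and signs are included in $J$ and $T$, and so is the vacuum polarization of each exchanged photon at its own virtuality. We require only that the Compton tensor be gauge invariant, bounded in the accepted region, and smooth near the Born point. The interference part of $d\sigma/dQ^2dx\,dt\,d\phi$ is
\begin{equation}
\sigma_I={\cal N}I_0,\qquad I_0=2\,{\rm Re}\sum{\cal M}_{BH}^*{\cal M}_C,\qquad {\cal N}=\frac{Q^2}{2(4\pi)^4x^2S^2\sqrt{\lambda_Y}}.
\end{equation}
The sum runs over final spins with any density matrix of the target. For a transverse polarization the cross section is also differential in the lepton azimuth, with measure $d\phi_e/2\pi$.

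The rest of this section fixes the spinor notation and prepares the leading-twist limit. We allow at once for an additional photon $\kappa$ radiated by the lepton, and define
\begin{equation}
V^2=(k+\kappa)^2,\qquad v=V^2/Q^2,\qquad \Omega=1+v,\qquad \eta=pk/pq .
\end{equation}
The limit is $\Lambda^2\equiv\max(-t,M^2)\ll Q^2$ at fixed $x$, $y$, $v$ and $\eta$. Then $\Delta=d+O(\Lambda)$ in the Breit frame, where $d$ is light-like and $(q+d)^2=V^2$. Thus $d\simeq\zeta p$ with $\zeta=x\Omega$. The Compton tensor is probed at the virtuality $\tilde Q^2=2kd=\eta\Omega Q^2$.

By the Ward identity the large component of $J$ can be removed by subtracting a multiple of $\Delta$. This leaves a transverse vector $\sum_\sigma J_\sigma\epsilon_\sigma$, which describes an incoming real photon of momentum $d$ and helicity $\sigma$. The helicity conserving twist-two Compton tensor consists of the metric and antisymmetric tensors transverse to $d$ and $k$ \cite{BMK}. For a final photon of helicity $\lambda$ it therefore gives
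\begin{equation}
T=-T_\lambda\,\epsilon^\lambda/\tilde Q^2,\qquad d\epsilon^\lambda=0,\qquad T_\lambda=T_V+\lambda T_A .
\end{equation}
The part $T_V$ contains the form factors ${\cal H},{\cal E}$, and $T_A$ contains $\tilde{\cal H},\tilde{\cal E}$. Apart from $\tilde Q^2$, the vector $k$ enters $T_{V,A}$ only through ratios such as $k\Delta/kp$, from which it drops out at leading power. All hadronic information is hence contained in
\begin{equation}
H_\lambda=-4\sqrt2\sum J_\lambda^*T_\lambda,\qquad \bar H_\lambda=-4\sqrt2\sum J_\lambda^*T_{-\lambda},
\label{H}
\end{equation}
summed over proton spins. These are functions of $\zeta$, $\tilde Q^2$, $t$ and $\phi$. The function $\bar H_\lambda$ is $H_\lambda$ with the signs of $\tilde{\cal H}$ and $\tilde{\cal E}$ reversed.

For the lepton line we use outgoing massless momenta $p_1=-k_1$, $p_2=k_2$, $p_3=k$, $p_4=-d$, $p_5=\kappa$, with $s_{ij}=\langle ij\rangle[ji]$. The polarization vectors are $\epsilon_i^+=\langle r|\gamma|i]/\sqrt2\langle ri\rangle$ and $\epsilon_i^-=\langle i|\gamma|r]/\sqrt2[ir]$. Leg 4 has outgoing helicity $-\sigma$. We take the chain $\langle2|\dots|1]$, that is $h=-1$. The case $h=+1$ follows by reflection in the lepton plane, so the results depend on $\lambda$ and $h$ through $\tau=\lambda h$.

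For an arbitrary vector $E$ and real photons $i$ of equal helicity \cite{KS},
\begin{align}
{\cal L}(E,\{i^+\})&=\frac{\langle2|\hat E\hat P|2\rangle}{\langle12\rangle}\prod_i{\cal S}_i^+,&
{\cal S}_i^+&=\frac{\sqrt2\,\langle12\rangle}{\langle1i\rangle\langle i2\rangle},\nonumber\\
{\cal L}(E,\{i^-\})&=\frac{[1|\hat P\hat E|1]}{[12]}\prod_i{\cal S}_i^-,&
{\cal S}_i^-&=-\frac{\sqrt2\,[12]}{[1i][i2]},
\label{MHV}
\end{align}
where $P=p_1+p_2+\sum_ip_i$. At most three photons are attached to the line, so Eq.~(\ref{MHV}) covers every leading-twist amplitude. Put $U_j=-\sqrt2\langle2j\rangle^2/\langle12\rangle$ and $\bar U_j=-\sqrt2[1j]^2/[12]$. The coefficients ${\cal A}$ of $J_\sigma$ vanish when all photon helicities are equal. Otherwise
\begin{equation}
{\cal A}(j^-,\mbox{rest}^+)=U_j\prod_{i\ne j}{\cal S}_i^+,\qquad
{\cal A}(j^+,\mbox{rest}^-)=\bar U_j\prod_{i\ne j}{\cal S}_i^- .
\label{Aamp}
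\end{equation}
The coefficients of $T_\lambda$ follow from $E=\epsilon_3^\pm/s_{34}$ with $r=4$:
\begin{align}
{\cal C}(3^+5^+)&=-{\cal S}_5^+U_4/\langle34\rangle^2,&{\cal C}(3^+5^-)&={\cal S}_5^-\bar U_3/s_{34},\nonumber\\
{\cal C}(3^-5^-)&=-{\cal S}_5^-\bar U_4/[34]^2,&{\cal C}(3^-5^+)&={\cal S}_5^+U_3/s_{34}.
\label{Camp}
\end{align}
The Born amplitudes are obtained by omitting ${\cal S}_5$.

We evaluate these in units $Q=1$, with $\beta_i=dp_i/dq$ and $\rho_i=(p_i^x+ip_i^y)/\beta_i$. The $z$ axis is along ${\bf q}$ and the leptons lie in the $xz$ plane. Then
\begin{align}
\beta_1&=-1/y,&\beta_2&=\bar y/y,&\beta_3&=\eta,&\beta_5&=1-\eta,\nonumber\\
\rho_1&=\sqrt{\bar y},&\rho_2&=1/\sqrt{\bar y},&\rho_3&=-\frac{1-\eta}{\eta}\rho_5,&\rho_5&=\sqrt{\frac{v\eta}{1-\eta}}\,e^{i\psi},
\end{align}
where $\psi$ is the azimuth of $\kappa$. With $\rho_{ij}=\rho_i-\rho_j$, the spinors can be scaled so that
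\begin{equation}
\langle ij\rangle=\rho_{ij},\quad [ij]=-\beta_i\beta_j\rho_{ij}^*,\quad \langle4i\rangle=\sqrt\Omega,\quad [i4]=-\sqrt\Omega\,\beta_i .
\label{spin}
\end{equation}
The ratio ${\cal A}/{\cal C}$ is unaffected by this scaling, while $|{\cal C}|^2$ is read from $|\langle ij\rangle|^2=|s_{ij}|$ in the usual normalization.

At the Born point $v=0$ and $\eta=1$. Only $\sigma=\lambda$ contributes, and for both helicities ${\cal A}/{\cal C}=\sqrt2\rho_{12}$ and $|{\cal C}|^2=2n_\tau^2$, where $n_+=1/y$ and $n_-=\bar y/y$. Therefore
\begin{equation}
I_0=\frac1{Qy\sqrt{\bar y}}\,{\rm Re}\sum_{\tau=\pm}W_\tau H_{\tau h},\qquad W_+=1,\quad W_-=\bar y^2 .
\label{I0}
\end{equation}
For an unpolarized target and an electron beam, comparison with the coefficients $c_1^I$ and $s_1^I$ of \cite{BMK} gives, in the convention for $\phi$ used there,
\begin{equation}
H_\lambda=\frac{8e^6\Delta_\perp}{\zeta t}e^{i\lambda\phi}C_+,\quad
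\bar H_\lambda=\frac{8e^6\Delta_\perp}{\zeta t}e^{i\lambda\phi}C_-,\quad
C_\pm=F_1{\cal H}-\frac{t}{4M^2}F_2{\cal E}\pm\frac{\zeta}{2-\zeta}(F_1+F_2)\tilde{\cal H}.
\label{Cpm}
\end{equation}
Here $\Delta_\perp$ is the recoil momentum transverse to ${\bf q}$, and the skewness is $\zeta/(2-\zeta)$.

\section{RC cross section}
\label{RC}

No twist expansion is used in this section. The leptonic RC consists of all graphs in which the additional photon, real or virtual, is attached only to the lepton line. This set is gauge invariant.

We impose a cut $V^2<V_c^2$, where $V_c^2$ does not exceed its kinematical maximum. We also introduce an acceptance $\Theta(k)$ for the registered photon. It equals one near the Born point, and it vanishes when $k$ is soft or collinear to a lepton. Some such condition is needed to define $B$. When the photon emitted by the proton becomes soft, the interference has an infrared divergence without $L$, which cancels only against two-photon exchange.

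We write the two-photon interference as
\begin{equation}
I_2=2e^2\Theta(k)\,{\rm Re}\sum{\cal L}(J,\epsilon,\epsilon_\kappa)^*{\cal L}(T,\epsilon_\kappa),\qquad
I_2\big|_{m=0}\equiv\frac{4e^2Q^2}{w_\kappa u_\kappa}\,G,
\label{G}
\end{equation}
with $w_\kappa=2k_1\kappa$ and $u_\kappa=2k_2\kappa$. The function $G$ is a bounded tree level expression, and $G\to I_0$ for soft $\kappa$.

The mass matters only when $\kappa$ is close to $k_1$ (the $s$-peak) or to $k_2$ (the $p$-peak). Define
\begin{equation}
w=2k_1(q+\Delta),\quad u=2k_2(q+\Delta),\quad z_1=1-V^2/w,\quad z_2=u/(u+V^2).
\end{equation}
Let $I_s$ and $I_p$ be $\Theta I_0$ for the lepton momenta $(z_1k_1,k_2)$ and $(k_1,k_2/z_2)$, at the same $p$ and $p'$. Let $I_s'$ be $I_s$ with the beam helicity reversed. The collinear formulae of \cite{BFK,Ditt} hold for the square of any gauge invariant amplitude. Applying them to the BH amplitude, the Compton amplitude and their sum, we find in the two peaks
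\begin{align}
I_2&\simeq2e^2\left\{\frac{1+z_1^2}{z_1(1-z_1)}\frac{I_s}{w_\kappa}-\frac{2m^2}{w_\kappa^2}\left[I_s+\frac{(1-z_1)^2}{2z_1}(I_s-I_s')\right]\right\},\nonumber\\
I_2&\simeq2e^2\left\{\frac{1+z_2^2}{1-z_2}\frac1{u_\kappa}-\frac{2m^2}{u_\kappa^2}\right\}I_p .
\label{coll}
\end{align}
In the $s$-peak $u_\kappa=V^2Q^2/w$, and in the $p$-peak $w_\kappa=V^2Q^2/u$. The peak values of $G$ are thus
\begin{equation}
G_s=\frac{1+z_1^2}{2z_1}I_s,\qquad G_p=\frac{1+z_2^2}{2z_2}I_p .
\label{Gsp}
\end{equation}

We turn to the phase space. At fixed $x$, $Q^2$, $t$ and $\phi$, the value of $V^2$ determines the angle $\theta$ between ${\bf p}'$ and ${\bf q}$ in the target frame:
\begin{equation}
2M^2(V^2+Q^2-t)=S_xt+\sqrt{\lambda_Y\,t(t-4M^2)}\,\cos\theta .
\end{equation}
Hence $d^3p'/2p_0'=dt\,d\phi\,dV^2/4\sqrt{\lambda_Y}$. The two-photon cross section is ${\cal N}\int dV^2\langle I_2\rangle/16\pi^2$, where $\langle\dots\rangle$ is the average over the direction of $\kappa$ in the rest frame of the pair. The factor $1/2!$ is compensated by the two choices of the registered photon.

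The integrals that depend on $m$ are
\begin{equation}
\Big\langle\frac w{w_\kappa}\Big\rangle=L_s\equiv\log\frac{w^2}{m^2V^2},\quad
\Big\langle\frac u{u_\kappa}\Big\rangle=L_p\equiv\log\frac{u^2}{m^2V^2},\quad
\Big\langle\frac{m^2}{w_\kappa^2}\Big\rangle=\Big\langle\frac{m^2}{u_\kappa^2}\Big\rangle=\frac1{V^2}.
\end{equation}
We subtract both expressions (\ref{coll}) from $I_2$ and add back their integrals. The difference grows at most as the inverse angle to a peak, so it can be integrated at $m=0$. The cross section becomes ${\cal N}(\alpha/\pi)\int{\cal F}\,dV^2/V^2$ with
\begin{equation}
{\cal F}=G_sL_s+G_pL_p-I_s-I_p-\frac{(1-z_1)^2}{2z_1}(I_s-I_s')
+\Big\langle\frac{V^2Q^2}{w_\kappa u_\kappa}G-\frac{w}{w_\kappa}G_s-\frac{u}{u_\kappa}G_p\Big\rangle_{m=0}.
\label{F}
\end{equation}

Consider small $V^2$. With the mass kept, Feynman parametrization gives $\langle V^2Q^2/w_\kappa u_\kappa\rangle=2L$. So ${\cal F}-2(L-1)I_0$ is the expression (\ref{F}) with $I_0$ subtracted from each of $G$, $G_{s,p}$, $I_{s,p}$ and $I_s'$. By the soft photon theorem $G-I_0=O(\omega)$, where $\omega$ is the energy of $\kappa$ in the target frame. Near the peaks $\omega=O(V^2)$. Away from them the integrand is $O(V^2/\omega)$, and $\omega$ is uniformly distributed above a lower limit of order $V^2$. It follows that
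\begin{equation}
{\cal F}-2(L-1)I_0=O(V^2\log V^2).
\label{conv}
\end{equation}

We regulate the infrared divergence by a photon mass $\mu$. The region $V^2<V_0^2\to0$ contributes $(\alpha/\pi)\delta_S\sigma_I$, which is derived in Appendix \ref{soft} and agrees with Eq.~(61) of \cite{AISh}. The Dirac form factor of the electron is $1+(\alpha/2\pi)\delta_V$. The two factors are
\begin{align}
\delta_S&=(L-1)\log\frac{V_0^4m^2}{\mu^2w_0u_0}+\frac{L^2}2-\frac{\pi^2}6-\frac12\log^2\frac{w_0}{u_0},\nonumber\\
\delta_V&=-(L-1)\log\frac{m^2}{\mu^2}-\frac{L^2}2+\frac32L-2+\frac{\pi^2}6 .
\label{SV}
\end{align}
The loop multiplies ${\cal M}_C$ by the form factor. For each helicity we write the corrected BH amplitude as ${\cal M}_{BH}[1+(\alpha/2\pi)(\delta_V+\Phi)]$.

For $m\to0$, a one-loop amplitude without closed lepton loops equals the massless amplitude times a process independent factor for each external lepton \cite{CDT}. The same factors occur in $\delta_V$. Hence $\Phi$ is finite and can be taken from the massless theory.

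The massless amplitude is the subleading color primitive amplitude $A_5(1_q^+,2_{\bar q}^-,3^+)$ of \cite{GG}, in the form given in Appendix IV of \cite{BDK}. It is written there for a current $J=\langle l|\gamma|\bar l]$. We divide it by the tree amplitude and subtract the massless form factor in the same scheme. With the Schouten identity and momentum conservation the result depends on the spinors only through $\chi=\langle1l\rangle\langle23\rangle/\langle2l\rangle\langle13\rangle$:
\begin{align}
\Phi={}&\frac32\log\frac tc-{\rm Ls}(a)-(1-\chi)^2{\rm Ls}(b)+a\chi(2-\chi)\ell_0(b)+\frac12a^2\chi^2\ell_1(b)+a\chi(1-\chi)\ell_0(c)\nonumber\\
&-a(1-\chi)(a\chi+b)\ell_1(c)-\frac{a\chi+b}{2t}\left[1-\frac{a\chi}b+\frac{2a(1-\chi)}c\right].
\label{Phi}
\end{align}
Here $a=s_{13}=-w_0$, $b=s_{23}=u_0+i0$, $c=s_{12}=-Q^2$, so that $a+b+c=t$, and
\begin{gather}
\ell_0(s)=\frac{\log(t/s)}{s-t},\qquad \ell_1(s)=\frac{\ell_0(s)+1/s}{s-t},\nonumber\\
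{\rm Ls}(s)={\rm Li}_2\Big(1-\frac st\Big)+{\rm Li}_2\Big(1-\frac ct\Big)+\log\frac st\log\frac ct-\frac{\pi^2}6 .
\end{gather}
As a check, $\Phi$ vanishes for soft $k$. The average over the polarizations of the current, which amounts to $\chi=b/(b+c)$, reproduces the abelian one-loop term of \cite{ERT}.

The amplitude is linear in $J$, and the currents $\langle l|\gamma|\bar l]$ span all conserved ones. For these currents $(ij)\equiv\langle i|\hat J\hat\Delta|j\rangle$ is proportional to $\langle il\rangle\langle jl\rangle$. So for the proton current one expands (\ref{Phi}) in $\chi$ and substitutes
\begin{equation}
\chi\to\frac{\langle23\rangle(12)}{\langle13\rangle(22)},\qquad \chi^2\to\frac{\langle23\rangle^2(11)}{\langle13\rangle^2(22)},\qquad {\cal M}_{BH}=\frac{\sqrt2\,(22)}{\langle13\rangle\langle32\rangle}.
\label{chi}
\end{equation}
For the other photon helicity one exchanges $1\leftrightarrow2$ and the two kinds of brackets. Exchanging only the brackets reverses all helicities.

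We now add the three contributions. The parameters $\mu$ and $V_0$ cancel, and the observed interference is
\begin{equation}
\sigma_I^{obs}={\cal N}\bigg\{I_0+\frac\alpha\pi\bigg[\delta\,I_0+{\rm Re}\sum(\Phi{\cal M}_{BH})^*{\cal M}_C+\int\limits_0^{V_c^2}\frac{dV^2}{V^2}\Big({\cal F}-2(L-1)I_0\Big)\bigg]\bigg\},
\label{main}
\end{equation}
\begin{equation}
\delta=(L-1)\log\frac{V_c^4}{w_0u_0}+\frac32L-2-\frac12\log^2\frac{w_0}{u_0}.
\label{delta}
\end{equation}
All integrals converge. Within the lowest order leptonic RC, only terms that vanish for $m\to0$ have been dropped.

The coefficient of $L$ is
\begin{equation}
A={\cal N}\frac\alpha\pi\bigg[\Big(\log\frac{V_c^4}{w_0u_0}+\frac32\Big)I_0+\int\limits_0^{V_c^2}\frac{dV^2}{V^2}(G_s+G_p-2I_0)\bigg].
\label{Acoef}
\end{equation}
With $\Theta=1$ in the peaks, this is the photonic correction of \cite{AI} before the change of variables from $V^2$ to $z_{1,2}$. The separate term $\sigma_{add}$ of that paper arises because $z_{1,2}(V^2)$ need not be monotonic, and it is included here automatically. The remainder of the correction in (\ref{main}) is $B$.

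\section{Analytic form of RC at leading twist}
\label{Closed}

We now evaluate (\ref{main}) in the limit described in Section \ref{Born}. The acceptance is the cut on the photon energy $\Theta=\theta(\eta-\eta_0)$. We require
\begin{equation}
v_c\equiv V_c^2/Q^2<\bar y\,\eta_0/(1-\eta_0).
\label{cond}
\end{equation}
This gives $|\rho_3|<\rho_1$, so the registered photon cannot be collinear to a lepton. The choice $\eta_0=1/2$ registers the more energetic photon, and (\ref{cond}) then reads $V_c^2<\bar yQ^2$.

In units $Q=1$ we have $w=(\bar y+v)/y$, $u=(1+v\bar y)/y$ and $\langle\dots\rangle=\int_0^1d\eta\int d\psi/2\pi$. For $i=s,p$ we put $r_s=\bar y$, $r_p=1/\bar y$, and
\begin{equation}
\eta_i=\frac{r_i}{r_i+v},\quad Z_i=\Omega\eta_i,\quad D_i=Z_i-1,\quad D=\Omega\eta-1,\quad E_i=\eta+(1-\eta)r_i .
\end{equation}
The peaks lie at $\eta=\eta_i$, $\psi=0$. One has $Z_s=z_1$, $Z_p=1/z_2$ and $D=w_\kappa-u_\kappa$. We also write $(j,j')=(s,p)$ for $\tau=-$ and $(j,j')=(p,s)$ for $\tau=+$.

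We begin with the matrix element. Equation (\ref{Camp}) gives $|{\cal C}|^2=4N^2/(w_\kappa u_\kappa\eta^2\Omega^2)$, where $N$ is one of the invariants. For $\tau=-$, Eqs.~(\ref{Aamp})--(\ref{spin}) give
\begin{equation}
\begin{array}{c|c|c}
\mbox{helicities}&{\cal A}/(\sqrt2\rho_{12}\,{\cal C})&N\\ \hline
3^+4^-5^+&\Omega/(\rho_{13}\rho_{23})&s_{24}\\
3^+4^-5^-&\eta&s_{13}\\
3^+4^+5^-&\bar y(1-\eta)^2\rho_{25}^2\rho_{15}^*\rho_{25}^*/(\eta\,\rho_{13}^{*2}\rho_{13}\rho_{23})&s_{13}
\end{array}
\end{equation}
The entries for $\tau=+$ follow by $1\leftrightarrow2$, $\bar y\to1/\bar y$ and complex conjugation. Thus $G$ is the expression (\ref{I0}) with $H_{\tau h}$ replaced by $\Theta\,(G_\tau^*H_{\tau h}+\bar G_\tau^*\bar H_{-\tau h})$. Up to complex conjugation, which does not affect the average over $\psi$,
\begin{equation}
G_\tau=\frac12\left[\frac{\Omega}{\eta^2\rho_{13}\rho_{23}}+\frac{N_\tau^2}{\eta\Omega^2n_\tau^2}\right],\qquad
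\frac{\bar G_\tau}{w_\kappa u_\kappa}=\frac{X^{-\tau}}{2\eta\Omega^2n_\tau^2},\qquad X=\frac{\rho_{25}\rho_{13}}{\rho_{15}\rho_{23}},
\label{Gtau}
\end{equation}
with $N_-=w-w_\kappa$ and $N_+=u-u_\kappa$.

To average over $\psi$ we use $w_\kappa=n_+(1-\eta)|\rho_{15}|^2$ and $u_\kappa=n_-(1-\eta)|\rho_{25}|^2$. They give
\begin{equation}
\frac v{w_\kappa u_\kappa}=\frac{D_s}D\frac w{w_\kappa}+\frac{D_p}D\frac u{u_\kappa},\qquad
\Big\langle\frac w{w_\kappa}\Big\rangle_\psi=\frac1{|\eta-\eta_s|},\qquad
\Big\langle\frac u{u_\kappa}\Big\rangle_\psi=\frac1{|\eta-\eta_p|}.
\end{equation}

The first term of $G_\tau$ is analytic in $e^{i\psi}$ inside the unit circle, by (\ref{cond}). The factors $1/w_\kappa$ and $1/u_\kappa$ are Poisson kernels. They evaluate this term at $\rho_3=-v/\sqrt{r_i}$ if $\eta<\eta_i$, and at $\rho_3=-(1-\eta)\sqrt{r_i}/\eta$ if $\eta>\eta_i$. So $\Omega/(\eta^2\rho_{13}\rho_{23})$ is replaced by
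\begin{equation}
a_i=\frac{\eta_i}{\eta^2}\,\theta(\eta_i-\eta)+\frac{\Omega}{E_i}\,\theta(\eta-\eta_i).
\end{equation}

In the second term we use partial fractions in $w_\kappa$:
\begin{equation}
\frac{vN_\tau^2}{w_\kappa u_\kappa}=v+\frac{D_s}D\frac w{w_\kappa}N_{\tau s}^2+\frac{D_p}D\frac u{u_\kappa}N_{\tau p}^2,
\end{equation}
where $N_{-s}=w$, $N_{-p}=w-D$, $N_{+s}=u+D$ and $N_{+p}=u$.

Finally, $X^{-\tau}$ is a rational function of $\rho_5$ equal to one at $\rho_5=0$. Its only pole that can lie inside the integration circle is $\rho_5=\sqrt{r_j}$, and it does so for $\eta>\eta_j$. The residue theorem gives $\langle X^{-\tau}\rangle_\psi=1+\theta(\eta-\eta_j)(r_j-1)/E_j$.

The mass terms in (\ref{F}) need (\ref{I0}) in shifted kinematics. The set $(Q^2,y,\bar y)$ becomes $(Z_sQ^2,y/\Omega,\bar y/Z_s)$ in the $s$-peak and $(Z_pQ^2,y\eta_p,\bar yZ_p)$ in the $p$-peak. The coefficient of $H_{\tau h}$ is therefore multiplied by $\Omega/Z_j^2$ in peak $j$ and by $\Omega$ in peak $j'$. With these factors, (\ref{Gsp}) agrees with the values of (\ref{Gtau}) in both peaks and for both $\tau$. This checks the hard amplitudes independently.

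Collecting the terms, we obtain the kernels
\begin{align}
{\cal K}_\tau={}&\sum_{i=s,p}\frac{D_i}{2D}\left(a_i+\frac{N_{\tau i}^2}{\eta\Omega^2n_\tau^2}\right)\left(\Big[\frac1{|\eta-\eta_i|}\Big]_++L_i\,\delta(\eta-\eta_i)\right)\nonumber\\
&+\frac v{2\eta\Omega^2n_\tau^2}-\sum_{i=s,p}\nu_{\tau i}\,\delta(\eta-\eta_i),
\label{K}\\
\bar{\cal K}_\tau={}&\frac v{2\eta\Omega^2n_\tau^2}\left[1+\theta(\eta-\eta_j)\frac{r_j-1}{E_j}\right].
\label{Kbar}
\end{align}
Here $L_i=L+\log(v/D_i^2)$ and
\begin{equation}
\nu_{+s}=\Omega+\nu,\quad \nu_{-s}=\frac\Omega{Z_s^2}-\frac\nu{\bar y^2},\quad \nu_{+p}=\frac\Omega{Z_p^2},\quad \nu_{-p}=\Omega,\quad
\nu=\frac{\Omega D_s^2(Z_s^2-\bar y^2)}{2Z_s^3}.
\end{equation}
The term $\nu$ is the lepton helicity flip. The plus prescription acts on a function $\varphi$, which includes $\Theta$, as $\int_0^1d\eta\,[\varphi(\eta)-\varphi(\eta_i)]/|\eta-\eta_i|$. The pole at $D=0$ cancels between $i=s$ and $i=p$.

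It remains to take $t\to0$ in the loop. For $J=\epsilon_4^-$ one has $\chi\to-b/a$ and ${\rm Ls}(s)\to-\frac12[\log^2(s/c)+\pi^2]$. The second line of (\ref{Phi}) vanishes, because both $a\chi+b$ and the square bracket are $O(t)$. All $\log t$ cancel, and
\begin{equation}
2\Phi\to1+\log^2\frac ac+\pi^2+\frac{c^2}{a^2}\Big(\log^2\frac bc+\pi^2\Big)+\Big(3+\frac{2b}a\Big)\log\frac bc .
\end{equation}
Call this limit $f_-$, and its image under $a\leftrightarrow b$ call $f_+$. With $l_1=\log y+i\pi$ and $l_2=\log(\bar y/y)$,
\begin{align}
f_+&=1+l_1^2+\pi^2+y^2(l_2^2+\pi^2)+(1+2y)\,l_2,\nonumber\\
f_-&=1+l_2^2+\pi^2+\frac{y^2}{\bar y^2}(l_1^2+\pi^2)-\frac{1-3y}{\bar y}\,l_1 .
\end{align}

For $J=\epsilon_4^+$ one has $(ij)=\sqrt2\,t\langle ir\rangle\langle jr\rangle/\langle r4\rangle^2$. The tree amplitude vanishes, but the $1/t$ term of (\ref{Phi}) survives. With $r=1$ we have $\chi=0$, and the amplitude is
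\begin{equation}
-\frac\alpha{2\pi}\frac{\langle12\rangle^2\,b\,(1+2a/c)}{\langle14\rangle^2\langle13\rangle\langle32\rangle}=\frac\alpha{2\pi}\frac{1+\bar y}{\bar y}.
\end{equation}
In the same normalization (\ref{spin}) the Born amplitude ${\cal A}(3^+4^-)$ equals 2. The ratio of the two is $(\alpha/4\pi)g_-$, and $1\leftrightarrow2$ gives $g_+$:
\begin{equation}
g_-=1+1/\bar y,\qquad g_+=1+\bar y .
\end{equation}
The functions $f_\tau$ and $g_\tau$ describe one-loop real Compton scattering at high energy, a process that has long been calculated \cite{DD}.

The observed interference at leading twist is therefore
\begin{align}
\sigma_I^{obs}=\frac{\cal N}{Qy\sqrt{\bar y}}\,{\rm Re}\sum_{\tau=\pm}W_\tau\bigg\{&H^0_{\tau h}+\frac\alpha\pi\Big(\delta+\frac{f_\tau^*}4\Big)H^0_{\tau h}+\frac\alpha{4\pi}g_\tau\bar H^0_{-\tau h}\nonumber\\
&+\frac\alpha\pi\int\limits_0^{v_c}\frac{dv}v\bigg[\int\limits_{\eta_0}^1d\eta\,\big({\cal K}_\tau H_{\tau h}+\bar{\cal K}_\tau\bar H_{-\tau h}\big)-2(L-1)H^0_{\tau h}\bigg]\bigg\}.
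\label{LT}
\end{align}
Under the integral the arguments are $\zeta=x\Omega$ and $\tilde Q^2=\eta\Omega Q^2$. The superscript 0 means $\zeta=x$ and $\tilde Q^2=Q^2$. In $\delta$ one puts $w_0=\bar yQ^2/y$ and $u_0=Q^2/y$. The formula holds for any target polarization and any scale dependence of the form factors. Its corrections are of relative order $\Lambda/Q$, up to logarithms.

If the form factors do not depend on $\tilde Q^2$, as at leading order in QCD, the $\eta$ integral is elementary too. For $1-\eta_s<\eta_0<\eta_s$,
\begin{align}
K_\tau&\equiv\int_{\eta_0}^1d\eta\,{\cal K}_\tau=\frac12(Y_s+Y_p+Y'_\tau)-\nu_{\tau s}-\nu_{\tau p},\nonumber\\
\bar K_\tau&\equiv\int_{\eta_0}^1d\eta\,\bar{\cal K}_\tau=\frac v{2\Omega^2n_\tau^2}\Big(\frac\tau{n_\tau}\log\Omega-\log\eta_0\Big).
\label{Kint}
\end{align}
The functions $Y_i$ and $Y'_\tau$ contain only logarithms and are derived in Appendix \ref{eta}. The complete correction is then a single integral, as is the leading log one.

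\section{Numeric analysis}
\label{Num}

The numbers below are direct substitutions into the formulae above, and they involve no model of the form factors.

Take an unpolarized target. By (\ref{Cpm}), Eq.~(\ref{LT}) contains only $\cos\phi$ and $\sin\phi$. At leading power the leptonic RC thus produces no third harmonic that could imitate gluon transversity, even with wide angle radiation.

For a tight cut the integral in (\ref{LT}) is $O(v_c\log v_c)$ at fixed $L$, by (\ref{conv}). In this limit
\begin{equation}
\sigma_I^{obs}=\frac{8e^6{\cal N}\Delta_\perp}{xtQy\sqrt{\bar y}}\left[(1+\bar y^2)\,c_1\cos\phi-h(1-\bar y^2)\,s_1\sin\phi\right],
\end{equation}
\begin{align}
c_1&=\Big(1+\frac\alpha\pi\delta\Big){\rm Re}\,C_++\frac\alpha{4\pi}{\rm Re}\left[\frac{f_+^*+\bar y^2f_-^*}{1+\bar y^2}\,C_++\frac{(1+\bar y)^2}{1+\bar y^2}\,C_-\right],\nonumber\\
s_1&=\Big(1+\frac\alpha\pi\delta\Big){\rm Im}\,C_++\frac\alpha{4\pi}{\rm Im}\left[\frac{f_+^*-\bar y^2f_-^*}{1-\bar y^2}\,C_+-C_-\right].
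\end{align}
The factor with $\delta$ also multiplies the BH and pure DVCS cross sections, so it cancels in asymmetries. For $v_c\to0$ the photonic correction to an asymmetry comes entirely from terms beyond the leading logarithm. These loop effects are contained implicitly in the numerical calculation of \cite{Vdh}. At $y=1/2$ they are
\begin{align}
c_1-\Big(1+\frac\alpha\pi\delta\Big){\rm Re}\,C_+&=\frac\alpha\pi\,(1.32\,{\rm Re}\,C_+-0.93\,{\rm Im}\,C_++0.45\,{\rm Re}\,C_-),\nonumber\\
s_1-\Big(1+\frac\alpha\pi\delta\Big){\rm Im}\,C_+&=\frac\alpha\pi\,(0.43\,{\rm Im}\,C_++1.35\,{\rm Re}\,C_+-0.25\,{\rm Im}\,C_-).
\end{align}
The real and imaginary parts mix at the level of $0.2$--$0.3\%$. For $Q^2=2$ GeV$^2$ and $V_c^2=0.3$ GeV$^2$, the part of $\alpha\delta/\pi$ proportional to $L$ is $-11.0\%$ and the rest is $+0.5\%$.

For the radiative tail take $y=1/2$, $v=1/4$ and $\eta_0=1/2$. Equation (\ref{Kint}) gives
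\begin{equation}
K_+=2.289L-2.673,\quad K_-=3.087L-3.764,\quad \bar K_+=0.016,\quad \bar K_-=0.038 .
\end{equation}
At $Q^2=2$ GeV$^2$ the new terms lower $K_\pm$ by $7$--$8\%$ from their leading log values.

\section{Summary and Conclusion}
\label{Sum}

We have calculated the lowest order leptonic RC to the BH--DVCS interference, including the term without the mass logarithm. Equation (\ref{main}) holds for any Compton tensor, so it covers the BMK approximation as well as its higher twist and helicity flip extensions. It brings the interference to the accuracy reached for the BH cross section in \cite{AISh}, and it contains the correction of \cite{AI} as its coefficient of $L$. In general it leaves one finite angular integral of tree amplitudes over the chosen Compton tensor.

For the helicity conserving twist-two amplitudes this integral is given by the kernels (\ref{K}) and (\ref{Kbar}). One may also take $A$ from (\ref{Acoef}) and only $B$ from (\ref{LT}). The relative error is then of order $\alpha\Lambda/Q$ and is not enhanced by $L$. When $\bar yQ^2$ is not large compared with $\Lambda^2$, as in part of the Jefferson Lab kinematics, Eq.~(\ref{main}) should be used.

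Two kinds of corrections have not been calculated here. The first consists of graphs in which the additional photon is attached to the proton, including the pentagon graphs. They form a separate gauge invariant set, depend on hadronic structure, and are formally of the same order as $B$. The second consists of the higher order leading logarithms. They can be numerically comparable to $B$, and they can be added with electron structure functions \cite{BKT,AI12}. We have not implemented the formulae in a code.

\appendix

\section{The soft photon integral}
\label{soft}

For $V_0^2\to0$,
\begin{equation}
\delta_S=-\frac1{4\pi}\int\frac{d^3\kappa}\omega\left(\frac{k_1}{k_1\kappa}-\frac{k_2}{k_2\kappa}\right)^2\theta(V_0^2-2k\kappa).
\end{equation}
Let $P$ be time-like and work in its rest frame. With an isotropic cut $\omega<\omega_0$, the integral of $P^2/(P\kappa)^2$ with measure $d^3\kappa/4\pi\omega$ is $\log(2\omega_0/\mu)-1$. Our cut is $\omega_0=V_0^2/[2k^0(1-\cos\vartheta)]$, where $\vartheta$ is the angle between the photons. The angular average of $\log\omega_0$ is $\log(V_0^2/4k^0)+1$. Hence
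\begin{equation}
\frac1{4\pi}\int\frac{d^3\kappa}\omega\frac{P^2}{(P\kappa)^2}\,\theta(V_0^2-2k\kappa)=\log\frac{V_0^2\sqrt{P^2}}{2\mu\,kP}.
\end{equation}
The squared terms follow with $P=k_1$ and $P=k_2$. For the cross term we take $P=zk_1+(1-z)k_2$, so that $P^2=m^2+z(1-z)Q^2$. For $m\to0$,
\begin{equation}
\int_0^1\frac{Q^2dz}{P^2}\left\{1,\ \log\frac{P^2}{m^2},\ \log(2kP)\right\}=\left\{2L,\ L^2-\frac{\pi^2}3,\ L\log(w_0u_0)+\frac12\log^2\frac{w_0}{u_0}\right\}.
\end{equation}
The sum of the three terms is $\delta_S$ of Eq.~(\ref{SV}).

\section{Integration over the photon energy}
\label{eta}

Let $P_i(c)$ be the integral over $\eta>\eta_0$ of $(\eta_i-c)/(\eta-c)$ against the distribution $[1/|\eta-\eta_i|]_++L_i\delta(\eta-\eta_i)$. After the subtraction the integrand is $-{\rm sign}(\eta-\eta_i)/(\eta-c)$, so
\begin{equation}
P_i(c)=P_i^\infty+\log\frac{(\eta_i-c)^2}{|(1-c)(\eta_0-c)|},\qquad P_i^\infty=L+\log\frac{v(1-\eta_0/\eta_i)}{D_i^2}.
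\end{equation}
A principal value is used at $c=1/\Omega$, where the pole cancels in the sum over $i$. The two values needed are
\begin{equation}
P_i^0\equiv P_i(0)=P_i^\infty+\log\frac{\eta_i^2}{\eta_0},\qquad P_i^D\equiv P_i(1/\Omega)=L+\log\frac{1-\eta_0/\eta_i}{1-\eta_0\Omega}.
\end{equation}

For the terms with $N_{\tau i}$ we use $w+1=\Omega n_+$, $u-1=\Omega n_-$ and $N_{\tau j}=n_\tau/\eta_j$. Then
\begin{equation}
\frac{N_{\tau j}^2}{D\eta}=N_{\tau j}^2\Big(\frac\Omega D-\frac1\eta\Big),\qquad
\frac{N_{\tau j'}^2}{D\eta}=\frac{\Omega N_{\tau j}^2}D-\frac{\Omega^2n_{-\tau}^2}\eta+\Omega ,
\end{equation}
and these terms contribute $Y'_\tau/2$ with
\begin{equation}
Y'_\tau=\frac{P_s^D+P_p^D}{\eta_jZ_j}-\frac{D_jP_j^0}{\eta_jZ_j^2}-\frac{D_{j'}r_{j'}^2P_{j'}^0}{\eta_{j'}}+\frac{\Omega D_{j'}P_{j'}^\infty-v\log\eta_0}{\Omega^2n_\tau^2}.
\end{equation}

For the terms with $a_i$ the partial fractions are
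\begin{equation}
\eta_i\frac{D_i}Da_i=\begin{cases}
Z_i^2\dfrac{D_i}D-D_iZ_i\dfrac{\eta_i}\eta-D_i\dfrac{\eta_i^2}{\eta^2},&\eta<\eta_i,\\[3mm]
Z_sZ_p\dfrac{D_i}D+(1-Z_sZ_p)\dfrac{Z_i}{E_i},&\eta>\eta_i .
\end{cases}
\end{equation}
Both lines equal one at $\eta=\eta_i$. Integrating each side of $\eta_i$ separately gives $Y_i/2$ with
\begin{align}
Y_i=\frac1{\eta_i}\bigg[&P_i^\infty+Z_i^2\log\frac{|D_i|}{1-\eta_0\Omega}+(1-Z_i^2)\log\frac{\eta_i}{\eta_0}+D_i\Big(1-\frac{\eta_i}{\eta_0}\Big)\nonumber\\
&+Z_sZ_p\log\frac{|D_i|}v+(1-Z_sZ_p)\log Z_i\bigg].
\end{align}

The expression for $\bar K_\tau$ follows from $\int_{\eta_j}^1d\eta/(\eta E_j)=r_j^{-1}\log\Omega$ and $1-1/r_j=\tau/n_\tau$. For $v\to0$ one finds $Y_i\to L$, $Y'_\tau\to2L$ and $\nu_{\tau i}\to1$. Thus $K_\tau\to2(L-1)$, as Eq.~(\ref{conv}) requires.

\end{document}
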